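# Single-frequency tunneling of polarized fermions with many occupied doublets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A polarized Fermi gas in a double well oscillates at one frequency when only the lowest doublet is populated, and generally dephases otherwise. We show that shaping the outer walls of the trap removes this restriction. For a point barrier we give an elementary double well in which all the infinitely many doublets have exactly the same splitting. The population imbalance is then sinusoidal at all times, for any particle number, temperature and transverse confinement, up to an explicit error that vanishes with the transmission of the barrier. For a prescribed barrier of finite width, we prove that monotonic walls can equalize any finite number of splittings exactly. When the transmission increases with energy, we also find the unique wall that equalizes, in the semiclassical limit, all the splittings below a given energy. Estimates for a lithium gas are given.

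## I. Introduction

An oscillating population imbalance between two weakly linked clouds is the standard signature of the Josephson effect in ultracold gases. It has been observed with Bose condensates [1] and with fermionic superfluids [2]. To interpret it one needs to know when a normal gas can produce the same signal. Spin polarized fermions are the natural test case, since they have no s-wave interaction.

The Pauli principle distributes such fermions over many doublets of the double well, each with its own tunneling frequency. In one dimension the resulting motion is aperiodic [3]. Macrì and Trombettoni [4] observed that in three dimensions the transverse states can hold about $(\Delta E_1/\hbar\omega_\perp)^2/2$ fermions in the lowest doublet, where $\Delta E_1$ is the distance to the next doublet and $\omega_\perp$ is the transverse frequency. These particles oscillate together. The mechanism needs weak transverse confinement and low temperature, and a second frequency appears as soon as a second doublet is populated.

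Later work met the same obstacle. For the Tonks-Girardeau gas in a box with a point barrier, whose density evolves like that of free fermions [5], Polo et al. [6] found undamped oscillations at zero temperature and minimal imbalance, and damping at larger imbalance or finite temperature. Dephasing is also prominent in recent studies of interacting bosons in split boxes [7]. Nearly synchronous oscillations of many fermionic orbitals do occur for the current on a ring with a *weak* barrier, where the gaps are approximately equal [8].

Equal splittings are known in two other settings. An oscillator with an inverse-square core has uniformly displaced even and odd spectra, if one imposes a connection condition under which the even states diverge at the origin [9]. Inverse spectral methods produce potentials with prescribed levels [10], but they neither keep a given barrier fixed nor control the number of minima.

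Here we take the barrier as given and choose monotonic outer walls. The idea is that a splitting is roughly a transmission amplitude times an attempt frequency [11]. For a thin barrier the first factor is proportional to the velocity, and in a linear potential the second is inversely proportional to it. The same cancellation gives equal shifts and widths to the gravitational states of antihydrogen above a mirror [12]. We show that it becomes exact, at every energy and for every $g>0$, in the potential

$$
V_{DW}(z)=g\,\delta(z)+\frac{m\omega g}{\hbar}\,|z|+\frac12 m\omega^2z^2 , \tag{1}
$$

whose doublets are all split by $\hbar\omega$. The proof uses the oscillator factorization, and is related to the hidden supersymmetry of the $\delta$ potential [13]. Point interactions have been studied in linear and harmonic traps [14], and displaced oscillators joined by a $\delta$ term appear in [15]. To our knowledge, the equal splitting in (1), its extension to barriers of finite width, and the resulting bounds on the dynamics are new.

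Section II derives the doublet structure and gives estimates. Section III expresses the imbalance without a two-mode approximation. Section IV bounds its deviation from a sinusoid, and Section V concludes. The longer proofs are in Appendices A–C.

## II. Polarized fermions in double wells with equal splittings

We consider an ideal gas in the potential

$$
V(\mathbf x)=V_\perp(x,y)+V_{DW}(z), \tag{2}
$$

where $V_\perp$ is any transverse trap and $V_{DW}$ is even. Except in the numerical estimates we set $\hbar=2m=1$.

The symmetric and antisymmetric axial levels interlace, $E_1^S<E_1^A<E_2^S<\dots$. We restrict their real eigenfunctions $\phi_n^{S,A}$ to $z>0$ and normalize them there, with $\phi_n^S(0)>0$ and $\phi_n^{A\prime}(0)>0$. The splitting and the overlap of the $n$-th doublet are

$$
\Delta_n=E_n^A-E_n^S,\qquad O_n=\int_0^\infty\phi_n^S\phi_n^A\,dz . \tag{3}
$$

We write $\mathcal T(E)$ for the transmission probability of the barrier alone.

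*Point barrier.* Put $\kappa=g/2$, so that $\mathcal T(E)=E/(E+\kappa^2)$. For $z>0$ the Hamiltonian of (1) is $h=-\partial_z^2+W^2-\kappa^2$, with $W=\kappa+\omega z/2$. The differential operators $Q=\partial_z+W$ and $Q^\dagger=-\partial_z+W$ satisfy

$$
Q^\dagger Q=h+\kappa^2-\frac\omega2,\qquad QQ^\dagger=h+\kappa^2+\frac\omega2 . \tag{4}
$$

Hence $Q^\dagger$ raises the energy of a solution by $\omega$, and $Q$ lowers it by $\omega$. Both preserve the Gaussian decay at infinity.

Antisymmetric states obey $\phi(0)=0$. Symmetric states obey $\phi'(0^+)=\kappa\phi(0)$, which is precisely the condition $(Q^\dagger\phi)(0)=0$. Therefore $Q^\dagger\phi_n^S$ is an antisymmetric eigenfunction. It is nonzero, because the nontrivial solutions of $Q^\dagger\phi=0$ grow at infinity.

Conversely, $Q\phi_n^A$ is nonzero because its value at the origin is $\phi_n^{A\prime}(0)$. It obeys the symmetric boundary condition because $Q^\dagger Q\phi_n^A\propto\phi_n^A$ vanishes there. The two spectra are thus translates of each other:

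$$
\boxed{\;\Delta_n=\omega\quad\text{for all } n\ge1 .\;} \tag{5}
$$

The overlap follows from the same algebra. With $\bar E_n=E_n^A-\omega/2$, Eq. (4) gives $\phi_n^S=Q\phi_n^A/\sqrt{\kappa^2+\bar E_n}$. Since $\langle\phi_n^A|Q\phi_n^A\rangle=\langle\phi_n^A|W|\phi_n^A\rangle\ge\kappa$, we obtain

$$
1-O_n^2\le \mathcal T(\bar E_n). \tag{6}
$$

Let $-s_n$ be the zeros of the Airy function, with $s_1\simeq2.338$. For $\kappa\to\infty$ at fixed $\omega$ and $n$, the linear term of (1) dominates and $E_n^A\simeq s_n(\kappa\omega)^{2/3}$. Any given number of doublets is then well resolved and deep in the tunneling regime.

*Barrier of finite width.* Let $B(z)\ge0$ be even and piecewise continuous on $[-b,b]$, with $\int B\,dz>0$. Consider

$$
V_{DW}(z)=\begin{cases}B(z), & |z|\le b,\\[2pt] U\big(\omega(|z|-b)\big), & |z|>b .\end{cases} \tag{7}
$$

We call the wall $U(y)$ admissible if it is smooth on $[0,\infty)$, has $U(0)=0$ and $U'>0$, and is linear at large $y$. For a single-hump barrier, (7) has exactly two wells.

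Let $u_S$ and $u_A$ solve the Schrödinger equation in the barrier at energy $E=k^2$, with $(u,u')=(1,0)$ and $(0,1)$ at $z=0$. At $E=0$ both functions and their derivatives are positive at $b$. We can therefore define continuous phases

$$
\theta_\alpha(E)=\arg\left[u_\alpha'(b)+ik\,u_\alpha(b)\right],\qquad \theta_\alpha(0)=0,\qquad \Theta=\theta_S-\theta_A , \tag{8}
$$

for $\alpha=S,A$. They are odd analytic functions of $k$. The Wronskian $u_Su_A'-u_S'u_A=1$ implies $0<\Theta<\pi$ for $E>0$. It also gives $\Theta\simeq k\ell$ at small $k$, where $\ell=1/[u_S'(b)u_A'(b)]$ is evaluated at $E=0$. The transmission probability is $\mathcal T=\sin^2\Theta$.

The wall enters through its inverse function $Y=U^{-1}$ and the action

$$
I(E)=\int_0^{Y(E)}\sqrt{E-U(y)}\,dy,\qquad I'(E)=\frac12\int_0^E\frac{Y'(u)\,du}{\sqrt{E-u}} . \tag{9}
$$

Define $e_n$ by $I(e_n)=\frac23\omega s_n^{3/2}$. In Appendix A we prove that, for fixed $B$, admissible $U$ and $E_*>0$,

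$$
E_n^\alpha=e_n-\omega\,\frac{\theta_\alpha(e_n)}{I'(e_n)}+O(\omega^2)\qquad(\omega\to0). \tag{10}
$$

The remainder is uniform over all $n$ with $e_n\le E_*$, including the lowest levels.

The $e_n$ become dense as $\omega\to0$. Thus $\Delta_n/\omega\to1$ uniformly in this window if and only if $I'=\Theta$ on $[0,E_*]$. This is the Abel equation that determines a classical potential from its period [16]. Assume that $\mathcal T$ is nondecreasing and smaller than 1 on $[0,E_*]$, so that $\Theta=\arcsin\sqrt{\mathcal T}$. The unique solution is

$$
\boxed{\;Y(u)=\frac2\pi\int_0^u\frac{\arcsin\sqrt{\mathcal T(E)}}{\sqrt{u-E}}\,dE,\qquad 0\le u\le E_* .\;} \tag{11}
$$

To check admissibility, write $Y(u)=\frac4\pi\sqrt u\int_0^{\pi/2}\Theta(u\sin^2\varphi)\sin\varphi\,d\varphi$. This function is smooth, with $Y'(0)=\ell$ and $Y'\ge Y/2u>0$. Above $E_*$ the wall may be continued in any admissible way. For the point barrier, (11) gives $U=\kappa y+y^2/4$, which is the exact potential (1).

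Fix $E_F<E_*$. With the wall (11) there is a constant $C$ such that, for all sufficiently small $\omega$,

$$
|\Delta_n-\omega|\le C\omega^2,\qquad 1-O_n^2\le\mathcal T(E_*)\qquad\text{whenever } E_n^A\le E_F . \tag{12}
$$

The first inequality follows from (10), and the second is proved in Appendix C.

If one fixes the number of doublets rather than the energy window, the splittings can be made exactly equal, with no assumption on $\mathcal T$. For every barrier $B$, every $M$ and all sufficiently small $\omega$, there is a smooth, strictly increasing outer wall, of slope $(\omega/\ell)[1+O(\omega^{1/3})]$, for which

$$
\boxed{\;\Delta_1=\Delta_2=\dots=\Delta_M=\omega ,\;}\qquad 1-O_n^2=O(\omega^{1/3})\quad(n\le M). \tag{13}
$$

The wall is constructed in Appendix B, and the overlap is estimated in Appendix C.

*Estimates.* With the wall (11), the density of doublets is $\Theta(E)/\pi\hbar\omega$. For harmonic transverse confinement, the number of doublets below $E_F$ and the number of fermions they hold in one well are

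$$
M\simeq\int_0^{E_F}\frac{\Theta\,dE}{\pi\hbar\omega},\qquad 
N\simeq\int_0^{E_F}\frac{\Theta\,dE}{\pi\hbar\omega}\,\frac{(E_F-E)^2}{2(\hbar\omega_\perp)^2}. \tag{14}
$$

For a nearly linear wall and large $M$, this $N$ exceeds the single-doublet capacity $(\Delta E_1/\hbar\omega_\perp)^2/2$ of the same trap by a factor of about $0.6\,M^{7/3}$.

A rectangular barrier of height $V_0$ has

$$
\tan\Theta=\frac{2\sqrt{E(V_0-E)}}{V_0\sinh\!\big(2b\sqrt{2m(V_0-E)}/\hbar\big)} .
$$

Take $^6$Li with $2b=1\,\mu$m, $V_0/h=5$ kHz, $E_F/h=1$ kHz and $\omega/2\pi=2$ Hz. Then $\ell\simeq0.14\,\mu$m and $\mathcal T(E_F)\simeq0.03$. Each well is about $80\,\mu$m long, and $M\simeq18$. For $\omega_\perp/2\pi=10$ Hz one finds $N\simeq2\times10^4$, whereas the single-doublet condition would allow about 50 atoms in this trap. These are leading-order estimates: we have not evaluated $C$ or the range of $\omega$ in which (12) holds.

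## III. Tunneling dynamics beyond the two-mode approximation: formalism

We use the imbalance measured in real space,

$$
Z(t)=\frac{N_R(t)-N_L(t)}{N}=\mathrm{Tr}\left[\rho(t)\,\mathrm{sgn}\,z\right], \tag{15}
$$

where $\rho$ is the axial one-body density matrix, normalized to unit trace. Since (2) is separable, $\rho$ evolves under the axial Hamiltonian alone. The statistics and the transverse trap enter only through $\rho(0)$.

Any axial orbital can be written as $[\chi_S(|z|)+\mathrm{sgn}(z)\chi_A(|z|)]/\sqrt2$. Its imbalance is $2\,\mathrm{Re}\langle\chi_A|\chi_S\rangle$, with the scalar product taken on $z>0$. The components $\chi_S$ and $\chi_A$ evolve with the symmetric and antisymmetric spectra, respectively.

Suppose that the wells are initially separated by an impenetrable partition at $z=0$, which is removed at $t=0$. Each well starts in equilibrium, with its own particle number and temperature. The initial axial orbitals are then the functions $\phi_n^A$ placed on one side. Let $N_n^R$ and $N_n^L$ be their mean occupations, summed over transverse states.

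An orbital on the right has $\chi_S=\chi_A=\phi_n^A/\sqrt2$. Expanding $\chi_S$ in symmetric eigenfunctions gives

$$
Z(t)=\sum_n\frac{N_n^R-N_n^L}{N}\sum_j\langle\phi_j^S|\phi_n^A\rangle^2\cos\left[(E_n^A-E_j^S)t\right]. \tag{16}
$$

The weights in the inner sum add up to one, and the term $j=n$ has weight $O_n^2$. The inner sum therefore differs from $\cos\Delta_nt$ by at most $2(1-O_n^2)$. With $p_n=|N_n^R-N_n^L|/N$, it follows that

$$
|Z(t)-Z(0)\cos\omega t|\le\sum_np_n\left[2(1-O_n^2)+|\Delta_n-\omega|\,|t|\right]. \tag{17}
$$

The Wannier description of [4] amounts to setting $O_n=1$. Equation (17) controls the error of that approximation as well as the dephasing.

## IV. Dynamics with many occupied doublets

For the potential (1) the dephasing term in (17) vanishes, and in the Wannier description $Z(t)=Z(0)\cos\omega t$ identically. For the full dynamics, let $\mathcal E$ be the mean axial energy per particle. We use (6), the inequality $p_n\le(N_n^R+N_n^L)/N$, and the fact that $\mathcal T$ is increasing and concave. This gives

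$$
\boxed{\;|Z(t)-Z(0)\cos\omega t|\le2\sum_np_n\mathcal T(\bar E_n)\le2\,\mathcal T(\mathcal E)\quad\text{for all }t .\;} \tag{18}
$$

No assumption is made on the number of occupied doublets, the temperature or the size of the imbalance.

At fixed $N$, temperature, $V_\perp$ and $\omega$, the energy $\mathcal E$ grows at most like the levels, that is, as $\kappa^{2/3}$. The right-hand side of (18) is then $O(g^{-4/3})$. It can be made arbitrarily small *without slowing down the oscillation*.

The result includes the strictly one-dimensional gas. By the Bose-Fermi mapping [5], it also holds for Tonks-Girardeau bosons. In that limit, the damping found in [6] can thus be removed by changing the confinement.

A weaker bound holds for an arbitrary initial state, such as one prepared by tilting the trap. Define a unitary operator $J$ and a positive operator $K$ on the half-line by

$$
J\phi_n^S=\phi_n^A,\qquad K\phi_n^S=\sqrt{\kappa^2+\bar E_n}\;\phi_n^S .
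$$

On finite combinations $f$ of the $\phi_n^S$ we have $Q^\dagger=JK$. Moreover,

$$
\mathrm{Re}\langle f|Q^\dagger f\rangle=\tfrac12|f(0)|^2+\langle f|W|f\rangle\ge\kappa\|f\|^2 ,
$$

so that $\|(JK-\kappa)f\|^2\le\|Kf\|^2-\kappa^2\|f\|^2$.

Put $f=K^{-1}\chi$ and $\tau=1-\kappa^2K^{-2}$. The eigenvalues of $\tau$ are $\mathcal T(\bar E_n)$. The last inequality becomes $\|(J-\kappa K^{-1})\chi\|^2\le\langle\chi|\tau|\chi\rangle$, and extends to all $\chi$ by continuity. Since $0\le1-\kappa K^{-1}\le\tau\le1$, the triangle inequality gives

$$
\|(J-1)\chi\|\le2\langle\chi|\tau|\chi\rangle^{1/2}.
$$

The imbalance of a normalized orbital therefore differs from $2\,\mathrm{Re}\langle\chi_A|J\chi_S\rangle$ by at most the conserved quantity $4\langle\chi_S|\tau|\chi_S\rangle^{1/2}$. By (5), $\langle\chi_A|J\chi_S\rangle$ is exactly proportional to $e^{i\omega t}$. Averaging over $\rho(0)$ and using concavity, we find that for *every* initial state of finite energy there are constants $\mathcal A$ and $\varphi$ with

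$$
|Z(t)-\mathcal A\cos(\omega t+\varphi)|\le4\sqrt{\mathcal T(\mathcal E+\omega/2)}\quad\text{for all }t. \tag{19}
$$

We now return to the preparation of Section III and consider a barrier of finite width. Assume for simplicity that $N_n^R\ge N_n^L$ for all $n$, so that $\sum_np_n=Z(0)$, and that $Z(0)>0$. If the occupied levels lie below $E_F$, the wall (11) gives

$$
\left|\frac{Z(t)}{Z(0)}-\cos\omega t\right|\le2\,\mathcal T(E_*)+C\omega^2|t| . \tag{20}
$$

By (14), $M\propto1/\omega$. The dephasing accumulated in $\nu$ periods is therefore $O(\nu/M)$, and the guaranteed number of oscillations *grows* with the number of occupied doublets. For any admissible wall on which $\Theta/I'$ is not constant, (10) shows instead that the phases $\Delta_nt$ spread by order one within a number of periods independent of $M$.

With the wall of (13) and the first $M$ doublets occupied, there is no secular term at all:

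$$
\sup_t\left|\frac{Z(t)}{Z(0)}-\cos\omega t\right|=O(\omega^{1/3}). \tag{21}
$$

In both cases, a fraction $f_{\rm th}$ of particles in higher levels adds at most $2f_{\rm th}$ to the error in $Z(t)$.

The walls could be produced with programmable optical potentials [17], and subwavelength barriers [18] are natural candidates for approximating (1). The results assume separability and left-right symmetry. By Duhamel's formula, a bounded imperfection $\delta V(\mathbf x)$ changes $Z(t)$ by at most $2|t|\sup|\delta V|$. Controlling the potential to well below $\hbar\omega$ is thus sufficient, although demanding for the parameters above.

## V. Conclusion

Single-frequency tunneling of an ideal Fermi gas requires neither a single occupied doublet nor a reservoir of transverse states. In the double well (1) all the doublets have the same splitting, and the imbalance follows a sinusoid at all times within the bounds (18) and (19). For a barrier of finite width, monotonic walls equalize any finite number of splittings exactly, and the explicit wall (11) equalizes a whole energy window to relative accuracy $O(1/M)$. We leave open whether a monotonic wall can equalize infinitely many splittings exactly for such a barrier.

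Reference [4] concluded that, at zero temperature and outside the one-dimensional regime, a sinusoidal current does not by itself establish Josephson coherence. Our results show that it does not do so in one dimension or at high temperature either. The normal oscillation found here can be recognized by its frequency, which is independent of particle number, imbalance and temperature.

## Appendix A: Uniform semiclassical estimate of the levels

We prove (10) using Langer's transformation [19] and the min-max principle.

*A solvable comparison problem.* Let $y=\omega(z-b)$. Define $\zeta(y,E)$ by $\zeta\zeta_y^2=U-E$, with $\zeta_y>0$ and $\zeta=0$ at $y=Y(E)$. The turning point is simple, so $\zeta$ is jointly smooth for $y\ge0$ and $E\ge0$. Direct differentiation shows that $\psi=\zeta_y^{-1/2}\mathrm{Ai}(\omega^{-2/3}\zeta)$ solves

$$
-\omega^2\psi_{yy}+(U+\omega^2R)\psi=E\psi,\qquad R=\zeta_y^{1/2}\,\partial_y^2\zeta_y^{-1/2}. \tag{A1}
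$$

At large $y$, where $U$ is linear, $\zeta^{3/2}=c_1(U-E)^{3/2}+c_2(E)$, and $R\to0$. Hence $R$ is bounded for $y\ge0$, uniformly for $E$ in bounded intervals.

Suppose that, at some energy $E$, $\psi$ joins $u_\alpha$ at $z=b$ to form a $C^1$ function with $n-1$ zeros in $z>0$. Then $E$ is the $n$-th level of parity $\alpha$ of a potential that differs from (7) by at most $\omega^2\sup|R|$. By min-max, $|E_n^\alpha-E|\le\omega^2\sup|R|$. It remains to find such an $E$.

*Matching.* At $y=0$ set

$$
\eta(E)=-\zeta=(3I/2)^{2/3},\qquad q(E)=\zeta_y=\sqrt{E/\eta},\qquad r(E)=-\frac{\zeta_{yy}}{2\zeta_y}.
$$

These functions are smooth, with $q>0$, $\eta'>0$ and $\eta'\sqrt\eta=I'$. Also, $\eta(e_n)=\omega^{2/3}s_n$.

For $\sigma\ge0$, let $\Gamma(\sigma)$ be the argument, modulo $\pi$, of

$$
\omega^{1/3}\mathrm{Ai}'(-\omega^{-2/3}\sigma)+i\,\mathrm{Ai}(-\omega^{-2/3}\sigma),
$$

on the continuous branch that vanishes at $\sigma=\eta(e_n)$. The Airy equation gives

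$$
\frac{d\Gamma}{d\sigma}=-\frac{D(\Gamma,\sigma)}{\omega},\qquad D(\gamma,\sigma)=\cos^2\gamma+\sigma\sin^2\gamma . \tag{A2}
$$

For the barrier, let $\gamma_\alpha(E)$ be the continuous argument of $u_\alpha'(b)-\omega r u_\alpha(b)+iq\,u_\alpha(b)$, with $\gamma_\alpha(0)\in(0,\pi/2)$ for small $\omega$. We write $\gamma_\alpha^0$ for its value at $\omega=0$. The two solutions join if

$$
\Gamma(\eta(E))=\gamma_\alpha(E). \tag{A3}
$$

If this common value lies in $[j\pi,(j+1)\pi)$, Sturm's oscillation theorem shows that $u_\alpha$ has $j$ zeros in $(0,b]$. Since $\Gamma$ is decreasing and is a multiple of $\pi$ exactly at the zeros of Ai, $\psi$ has $n-1-j$ zeros in $y>0$. The total is $n-1$, as required.

*Solution of (A3).* Choose $c>0$ with $\gamma_\alpha^0(0)+c<\pi/2$. The function $D(\gamma,\eta(E))$ vanishes only if $E=0$ and $\cos\gamma=0$. It is therefore bounded away from zero on the compact set $0\le E\le E_*$, $0\le\gamma\le\gamma_\alpha^0(E)+c$.

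The inverse $\sigma(\gamma)$ of $\Gamma$ obeys $d\sigma/d\gamma=-\omega/D$, and $|\partial_\sigma D|\le1$. For $0\le\gamma\le\gamma_\alpha^0(e_n)+c$ it thus stays within $O(\omega)$ of $\eta(e_n)$. In particular it stays positive, because $\eta(e_n)\ge s_1\omega^{2/3}$. Uniformly in $n$,

$$
\sigma(\gamma)=\eta(e_n)-\omega\int_0^\gamma\frac{d\gamma'}{D(\gamma',\eta(e_n))}+O(\omega^2).
$$

The integral equals $\eta^{-1/2}\arg(\cos\gamma+i\sqrt\eta\sin\gamma)$. Since $q\sqrt\eta=k$, its value at $\gamma=\gamma_\alpha^0(e_n)$ is $\theta_\alpha(e_n)/\sqrt{\eta(e_n)}$.

The ratio $\theta_\alpha/I'$ is smooth on $[0,E_*]$, because both functions are $\sqrt E$ times a smooth function and $I'/\sqrt E>0$. Choose $K_0>\sup|\theta_\alpha/I'|$. For $|E-e_n|\le K_0\omega$ we have $\gamma_\alpha(E)=\gamma_\alpha^0(e_n)+O(\omega)$, and hence

$$
\eta(E)-\sigma(\gamma_\alpha(E))=\eta'(e_n)\left[E-e_n+\omega\frac{\theta_\alpha(e_n)}{I'(e_n)}\right]+O(\omega^2).
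$$

For small $\omega$ this expression changes sign on the interval. At a zero, (A3) holds and the bracket is $O(\omega^2)$. This proves (10).

## Appendix B: Exact equalization of $M$ splittings

Put $\mu=(\omega/\ell)^{1/3}$, $\xi=\mu(z-b)$ and $E=\mu^2\lambda$. We take the wall $\mu^2v_{\mathbf c}(\xi)$, where

$$
v_{\mathbf c}(0)=0,\qquad v_{\mathbf c}'=1+\sum_{j=1}^Mc_jg_j,\qquad g_j\in C_c^\infty(0,\infty).
$$

Outside the barrier the equation is $-\psi''+v_{\mathbf c}\psi=\lambda\psi$. The barrier imposes the condition

$$
\psi(0)=\mu\,\ell_\alpha(\mu^2\lambda)\,\psi'(0),\qquad \ell_\alpha(E)=u_\alpha(b)/u_\alpha'(b).
$$

The functions $\ell_\alpha$ are positive and analytic near $E=0$, and $\ell_S(0)-\ell_A(0)=\ell$.

Let $\lambda_n(\beta,\mathbf c)$ be the eigenvalue for the condition $\psi(0)=\beta\psi'(0)$ that continues the $n$-th Dirichlet eigenvalue. The decaying solution is an Airy function at large $\xi$ and depends smoothly on $(\lambda,\mathbf c)$. Since the zeros of Ai are simple, $\lambda_n$ is smooth near $(0,\mathbf 0)$. For the normalized Dirichlet eigenfunction $\psi_{n,\mathbf c}$,

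$$
-\partial_\beta\lambda_n(0,\mathbf c)=\psi_{n,\mathbf c}'(0)^2=\int_0^\infty v_{\mathbf c}'\,\psi_{n,\mathbf c}^2\,d\xi . \tag{B1}
$$

The first equality is Green's identity. The second follows by integrating $[\psi'^2+(\lambda-v_{\mathbf c})\psi^2]'=-v_{\mathbf c}'\psi^2$.

By the implicit function theorem, the equation $\lambda=\lambda_n(\mu\ell_\alpha(\mu^2\lambda),\mathbf c)$ has a smooth solution $\lambda_n^\alpha(\mu,\mathbf c)$ near $s_n$. For small $\mu>0$, $u_\alpha$ has no zero in $(0,b]$. The outer function has $n-1$ zeros, because a positive $\beta$ moves the zero at the origin to negative $\xi$. Thus $E_n^\alpha=\mu^2\lambda_n^\alpha$.

The two parities coincide at $\mu=0$. The ratio $G_n=\Delta_n/\omega=(\lambda_n^A-\lambda_n^S)/\mu\ell$ therefore extends smoothly to $\mu=0$, where (B1) gives

$$
G_n(0,\mathbf c)=1+\sum_jc_j\int_0^\infty g_j\,\psi_{n,\mathbf c}^2\,d\xi .
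$$

The functions $\psi_{n,\mathbf 0}^2\propto\mathrm{Ai}^2(\xi-s_n)$ are linearly independent, since each is negligible compared with the next as $\xi\to\infty$. We can thus choose the $g_j$ so that $\int g_j\psi_{n,\mathbf 0}^2\,d\xi=\delta_{nj}$ for $n,j\le M$.

Then $G_n(0,\mathbf 0)=1$ and $\partial G_n/\partial c_j(0,\mathbf 0)=\delta_{nj}$. A second use of the implicit function theorem gives $\mathbf c(\mu)=O(\mu)$ with $G_n=1$ for all $n\le M$. The slope of the wall is $\mu^3[1+O(\mu)]>0$. This proves the equalities in (13).

## Appendix C: Estimate of the overlaps

*A product formula.* Let $f(z,E)$ be the solution that decays as $z\to+\infty$, and let $\Lambda(E)=f'(0,E)/f(0,E)$. This Weyl function is real and meromorphic, and maps the upper half-plane into itself. Its zeros are the $E_j^S$ and its poles are the $E_j^A$. By Krein's theorem [20], such a function is a constant times the product over its interlacing zeros and poles:

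$$
\Lambda(E)=\Lambda(0)\prod_j\frac{1-E/E_j^S}{1-E/E_j^A}.
$$

Green's identity gives

$$
\Lambda'(E_n^S)=\phi_n^S(0)^{-2},\qquad \operatorname*{Res}_{E=E_n^A}\Lambda=-\phi_n^{A\prime}(0)^2,\qquad \Delta_nO_n=\phi_n^S(0)\,\phi_n^{A\prime}(0).
$$

Write $\Lambda=P(E)\,(E-E_n^S)/(E-E_n^A)$. The three identities yield $O_n^2=P(E_n^A)/P(E_n^S)$, that is,

$$
O_n^2=\prod_{j\ne n}(1-x_j),\qquad x_j=\frac{\Delta_n\Delta_j}{(E_n^A-E_j^A)(E_n^S-E_j^S)} . \tag{C1}
$$

For $j>n$ the factor $1-x_j$ equals $w(E_j^S)/w(E_j^A)$, where $w(E)=(E-E_n^A)/(E-E_n^S)$ increases to 1. By interlacing, $w(E_{j+1}^S)\ge w(E_j^A)$. For any $n_*\ge n$ we therefore have

$$
\prod_{j>n_*}(1-x_j)\ge w(E_{n_*+1}^S)=1-\frac{\Delta_n}{E_{n_*+1}^S-E_n^S}. \tag{C2}
$$

*The wall of Appendix B.* Take $n_*=M$. The splittings are of order $\mu^3$, while the distances between the first $M+1$ doublets are of order $\mu^2$. Equations (C1) and (C2) give $1-O_n^2=O(\mu)$, which completes the proof of (13).

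*The wall (11).* The numbers $\xi_n=\frac23s_n^{3/2}>2.38$ are consecutive zeros of $\xi^{1/6}\mathrm{Ai}\big(-(3\xi/2)^{2/3}\big)$, which solves $v''+[1+5/(36\xi^2)]v=0$. Sturm comparison gives $3.1<\xi_{n+1}-\xi_n<\pi$.

Let $n_*$ be the last index with $e_{n_*}\le E_*$. Since $I(e_n)=\omega\xi_n$, we have $E_{n_*}^A\to E_*$ as $\omega\to0$. For small $\omega$, every doublet below $E_F$ thus has $n\le n_*$, and the right-hand side of (C2) is $1-O(\omega)$.

Put $\Theta_*=\Theta(E_*)$. For $j\le n_*$, the bound $I'\le\Theta_*$ gives $|e_n-e_j|\ge3.1\,\omega|n-j|/\Theta_*$. By (10) and the smoothness of $\theta_\alpha/I'$, the same bound holds for $|E_n^\alpha-E_j^\alpha|$ up to a factor $1-O(\omega)$. Hence $x_j\le\Theta_*^2/[9(n-j)^2]$ for small $\omega$. Summing over $j$ and using $\Theta_*\le\frac\pi2\sin\Theta_*$, we find

$$
1-O_n^2\le\frac{\pi^2}{27}\Theta_*^2+O(\omega)\le\frac{\pi^4}{108}\,\mathcal T(E_*)+O(\omega).
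$$

Since $\pi^4/108<1$, this proves the second inequality in (12).
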